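\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{{\mathbf C}}
\begin{document}

\begin{center}
{\Large \bf Codimension of the degeneracy loci of a projective Poisson manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
Consider the locus where a Poisson structure on a projective manifold of dimension $n$ has rank at most $2k$. Conjectures of Bondal and Beauville predict that its codimension is at most $n-2k-1$ if the manifold is Fano, or if the locus is non-empty. We prove both predictions up to a factor of two, for all $n$ and $k$ and with no hypothesis on the Poisson structure. The proof constructs a closed positive current along a foliation spanned by Hamiltonian and modular vector fields. It uses Rothstein's extension theorem and $L^2$ estimates on a transcendental leaf.
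\end{abstract}

\bigskip
Key words: holomorphic Poisson structure, degeneracy locus, directed current

\medskip
2020MSC: 53D17, 14J45, 32M25, 32U40.

\section{Introduction}

All varieties are defined over $\C$. Let $M$ be a connected projective manifold of dimension $n$ with a holomorphic Poisson structure $\pi\in H^0(M,\wedge^2T_M)$. For $0\le 2k<n$, the {\it degeneracy locus} $D_{2k}$ is the set of points where $\pi$ has rank at most $2k$. The dimension of a closed set means the largest dimension of its components, and $\dim\emptyset=-\infty$. We are concerned with the following question.

\medskip
{\bf Question 1.1} {\it Suppose that $M$ is Fano, or that $D_{2k}\neq\emptyset$. Is $\dim D_{2k}\ge 2k+1$?}

\medskip
Bondal [Bo] conjectured a positive answer for Fano manifolds, and Beauville [Be] proposed the second form. Put $m=n-2k$. The question asks whether $D_{2k}$ has codimension at most $m-1$, whereas the expected codimension of such a Pfaffian locus is $m(m-1)/2$.

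We do not settle Question 1.1. What we prove is that the conjectured bound on the codimension always holds up to a factor of two.

\medskip
{\bf Theorem 1.2} {\it Let $(M,\pi)$ be a projective Poisson manifold of dimension $n$ and let $0\le 2k<n$. If $D_{2k}\ne\emptyset$, then
$$\dim D_{2k}\ \ge\ \min\,(2k,\ 4k+4-n).$$
In particular, $D_{2k}$ has codimension at most $2m-4$ when $m\ge4$.}

\medskip
On a Fano manifold, the modular vector field gives a better bound.

\medskip
{\bf Theorem 1.3} {\it Let $(M,\pi)$ be a Fano Poisson manifold of dimension $n$ and let $0\le 2k<n$. Then
$$\dim D_{2k}\ \ge\ \min\,(2k+1,\ 4k+6-n).$$
In particular, $D_{2k}$ has codimension at most $2m-6$ when $m\ge 5$.}

\medskip
Let us recall the earlier results for Fano manifolds. An argument of Polishchuk [Po], in the form given in [Be], answers Question 1.1 for the locus where the rank first drops. Gualtieri and Pym [GP] treated $m=4$, and Druel, Pereira, Pym and Touzet [DPPT2] recently treated $m=5$. These works prove Bondal's conjecture for $n\le5$. Aza [Az] showed that it holds for at least one of any two distinct consecutive loci. The existence of zeros of $\pi$ in low dimensions is studied in [DPPT1]. Theorem 1.3 agrees with these results for $m\le5$, and its new content is the range $m\ge 6$.

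There is also a local estimate. Suppose that $\emptyset\ne D_{2k}\ne M$. Applying Bruns's bound for ideals of minors [Br] on an adjacent stratum of higher rank gives codimension at most $3m-5$. Our argument is global.

\medskip
Both theorems come from a result on foliations. Fix an embedding $M\subset{\mathbf P}_N$. Let $\G$ be a regular foliation of rank $d$ on a complex manifold. A {\it leafwise form} is a form defined on the tangent spaces of the leaves. It is {\it closed} if it is closed on every leaf. A real current $T$ of dimension $2d$ is {\it directed by $\G$} if $T(\varphi)\ge0$ for every test form $\varphi$ which is non-negative on the leaves. Such a current is positive, and it annihilates the test forms which vanish on the leaves.

\medskip
{\bf Theorem 1.4} {\it Let $X\subset M$ be an irreducible closed subvariety and let $Z\subset M$ be a closed algebraic subset such that $U=X\setminus Z$ is smooth and non-empty. Let $\G\subset T_U$ be an involutive algebraic subbundle of rank $d\ge3$, with a nowhere vanishing algebraic leafwise $d$-form $\nu$. Assume the following.

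(a) $\dim Z\le d-3$.

(b) Either $d=\dim X$, or $\dim Z\le d+\dim X-n-2$.

(c) Every point of $X\cap Z$ has an analytic neighborhood $V$ such that, on $U\cap V$, $\nu$ is a wedge product of closed holomorphic leafwise forms of degree at most $2$.

\noindent Then there are a linear subspace $P\subset{\mathbf P}_N$ of codimension $d-2$ disjoint from $Z$, a neighborhood $O$ of $X\cap P$ in $U$, and a closed current on $O$ directed by $\G$ whose support meets $P$.}

\medskip
The use of closed directed currents to constrain degeneracy loci is due to Druel, Pereira, Pym and Touzet ([DPPT1], [DPPT2]), and our deduction of Theorem 1.2 follows their argument. In [DPPT2] the current comes from an algebraic leaf or from a closed $1$-form. Neither is available on a general stratum, so the problem is to construct it.

Our construction has two steps. First we extend across $Z$ the relation of lying on a common plaque. This is a dimension count along the diagonal of $M\times M$, in the spirit of Fulton and Hansen [FH], and it is where the factor two is lost. With a theorem of Kebekus and Schnell [KS], it shows that $\nu$ has no poles transverse to the foliation. Then we find sections $s$ of ${\mathcal O}(1)$ on one leaf such that $|s|^{2p}$ is integrable, with $p$ arbitrarily small. This step adapts the counting argument behind algebraicity criteria such as [Bs], the cutting of singular loci of Angehrn and Siu [AS], and the iteration by H\"older's inequality of Berndtsson and P\u aun [BP].

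\medskip
The two steps occupy Sections 2 and 3. We prove Theorem 1.4 in Section 4, and Theorems 1.2 and 1.3 in Section 5.

\section{Leaves near the degeneracy locus}

We keep the notation and hypotheses of Theorem 1.4 until the end of Section 4. In this section we assume the second alternative in (b):
$$\dim X+d\ \ge\ \dim Z+n+2. \eqno(2.1)$$
We use three extension theorems.

\medskip
(R) (Rothstein [Ro]; see [Si, Chapter 2].) Let $D\subset\C^l$ be a domain and let $V_0''\Subset V''$ be concentric polydiscs. An analytic subset of $D\times(V''\setminus\overline{V_0''})$ of pure dimension at least $l+2$ extends to an analytic subset of $D\times V''$ of the same pure dimension.

\medskip
(H) (Harvey [Ha].) A closed positive current of bidimension $(l,l)$, defined outside an analytic set of dimension less than $l$, has locally finite mass near that set.

\medskip
(KS) (Kebekus and Schnell [KS, Theorem 1.1].) Let $\Sigma$ be a reduced complex space of pure dimension $d$, and let $\varphi$ be a holomorphic $l$-form on $\Sigma_{\rm reg}$. Suppose that $\varphi\wedge\gamma$ and $d\varphi\wedge\gamma'$ extend holomorphically to a resolution of $\Sigma$, for all local K\"ahler differentials $\gamma$ and $\gamma'$ of degrees $d-l$ and $d-l-1$. Then $\varphi$ extends holomorphically to the resolution.

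\medskip
Let ${\mathbf B}_\epsilon\subset\C^n$ be the ball of radius $\epsilon$ about the origin. Differences of points of $M$ are taken in local coordinates.

\medskip
{\bf Proposition 2.1} {\it Let $z\in X\cap Z$. There are an arbitrarily small coordinate neighborhood $V$ of $z$ in $M$, an arbitrarily small $\epsilon>0$, and an analytic subset $\Gamma\subset V\times{\mathbf B}_\epsilon$ of pure dimension $\dim X+d$ with the following property. For each $x_0\in U\cap V$, we have $(x,x'-x)\in\Gamma$ whenever $x$ and $x'$ are close to $x_0$ and lie on the same plaque.}

\medskip
{\it Proof}. Let $l$ be the dimension of $Z$ at $z$. Choose a small coordinate polydisc $V=V'\times V''\subset\C^l\times\C^{n-l}$ centered at $z$, and $V_0''\Subset V''$, such that the closure of
$$W=V'\times(V''\setminus\overline{V_0''})$$
does not meet $Z$. Then $X\cap\overline W$ is a compact subset of $U$, and we cover it by finitely many flow boxes. For small $\epsilon$, the set
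$$\{(x,\xi)\in (X\cap W)\times{\mathbf B}_\epsilon\ ;\ x+\xi\mbox{ lies on the plaque of }x\}$$
does not depend on the flow boxes used. It is a closed complex submanifold of $W\times{\mathbf B}_\epsilon$ of dimension $\dim X+d$, which is at least $(l+n)+2$ by (2.1). By (R) with $D=V'\times{\mathbf B}_\epsilon$, it extends to an analytic subset $\Gamma$ of $V\times{\mathbf B}_\epsilon$.

In a small flow box, the pairs of points on a common plaque form a connected manifold. By the identity theorem, the set of points $x_0$ with the stated property is therefore open and closed in $U\cap V$. It contains $X\cap W$. An irreducible component of $X\cap V$ missing $W$ would be proper, hence finite, over $V'$. This is impossible because $\dim X>l$. So every connected component of $U\cap V$ meets $W$. $\Box$

\medskip
{\bf Proposition 2.2} {\it Let $\mu:\tilde X\to X$ be a birational morphism from a projective manifold, and let $\tilde\G$ be the induced foliation. Regard $\mu^*\nu$ as a rational section of the canonical bundle of $\tilde\G$. Then every component of its polar divisor is invariant under $\tilde\G$.}

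\medskip
{\it Proof}. Let $E$ be a prime divisor which is not invariant, and let $e\in E$ be a general point. Choose a small flow box $A\times A'$ around $e$, with connected plaques $A\times\{\tau\}$ transverse to $E$. We may assume that $\mu$ embeds $(A\times A')\setminus E$ in $U$. If $\mu(e)\in U$, then $\mu^*\nu$ is holomorphic near $e$. So suppose that $z=\mu(e)\in Z$.

Take $V,\epsilon,\Gamma$ as in Proposition 2.1, so small that (c) holds on the $\epsilon$-neighborhood of $V$. After shrinking the flow box, the formula
$$(a,a',\tau)\longmapsto\big(\mu(a,\tau),\ \mu(a',\tau)-\mu(a,\tau)\big)$$
defines a holomorphic map $A\times A\times A'\to V\times{\mathbf B}_\epsilon$. By Proposition 2.1 it sends a non-empty open set into $\Gamma$. Hence its whole image lies in $\Gamma$.

For almost every $x\in U\cap V$, the fiber of $\Gamma$ over $x$ has dimension at most $d$. So for almost every $\tau$, the set $\mu(A\times\{\tau\})$ is contained in an irreducible $d$-dimensional analytic subset $\Sigma$ of a ball of radius $\epsilon$. By the identity theorem, $\Sigma\subset X$ and $\Sigma_{\rm reg}\setminus Z$ is tangent to $\G$. Thus $\Sigma\setminus Z$ is locally a plaque.

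Let $\varphi$ be one of the factors of $\nu$ in (c), of degree $l\le2$, restricted to $\Sigma\setminus Z$. It is closed, and it extends to $\Sigma_{\rm reg}$ by Hartogs' theorem. Outside $Z$, the current
$$i^{l^2}\varphi\wedge\bar\varphi\wedge[\Sigma]$$
is closed and positive, of bidimension $(d-l,d-l)$. We have $d-l>\dim Z$ by (a), so its mass is locally finite by (H). It follows that $\varphi\wedge\gamma$ is locally square integrable on $\Sigma$, for each local holomorphic $(d-l)$-form $\gamma$ on the ball. A square integrable holomorphic form of top degree extends to any resolution. Since $d\varphi=0$, (KS) shows that $\varphi$ extends to a resolution of $\Sigma$.

Taking the product of the factors, we see that $\nu$ extends as well, so $\nu$ is locally square integrable on $\Sigma$. Then $\mu^*\nu$ is locally square integrable on $A\times\{\tau\}$, and hence holomorphic there. As this holds for almost every $\tau$, there is no pole along $E$. $\Box$

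\section{Integrable sections on a leaf}

Let $L={\mathcal O}_M(1)$ carry the Fubini-Study metric, with curvature form $\theta$. We normalize it so that $\ddb\log|s|^2=-\theta$ for a non-vanishing local holomorphic section $s$. Write $|\nu|^2=i^{d^2}\nu\wedge\bar\nu$. The aim of this section is the following.

\medskip
{\bf Proposition 3.1} {\it There is a leaf $\Lambda$ of $\G$ with the following property. For every $\epsilon>0$, there are $p\in[0,\epsilon)$ and a non-zero holomorphic section $s$ of $L$ on $\Lambda$ such that
$$\int_{\Lambda\cap K}|s|^{2p}\,\theta^d<\infty\quad\mbox{for every compact set }K\subset U .$$}

Recall the algebraic part of a foliation (see [LPT, Section 2]). There are a projective manifold $B$, a dominant rational map $f:X\dashrightarrow B$ with irreducible general fibers, and a foliation ${\mathcal H}$ on $B$ such that $\G=f^{-1}{\mathcal H}$ and ${\mathcal H}$ is purely transcendental. The last condition means that there is a countable union ${\mathcal N}$ of proper subvarieties of $B$ which contains every positive-dimensional algebraic subvariety tangent to ${\mathcal H}$.

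If ${\mathcal H}$ has rank $0$, a general leaf of $\G$ lies in a projective variety of dimension $d$. Its volume is finite, and Proposition 3.1 holds with $p=0$. This covers the case $d=\dim X$. From now on we assume that ${\mathcal H}$ has rank $b\ge1$, so that (2.1) holds.

Fix a very ample line bundle $H$ on $B$, with its Fubini-Study metric and curvature form $\theta_B$. The map $f$ is given by sections $\sigma_j\in H^0(X,L^{e})$ for some $e\ge1$. Put $|\sigma|^2=\sum|\sigma_j|^2$, scaled so that $|\sigma|\le1$. Where $\sigma\neq0$, we have
$$\ddb\log|\sigma|^2=f^*\theta_B-e\theta .$$
Let $\mu:\tilde X\to X$ be a log resolution of the ideal generated by the $\sigma_j$, and write $f$ also for the morphism $\tilde X\to B$.

The foliation $\tilde\G$ contains the fibers of $f$, so a divisor dominating $B$ is not invariant. By Proposition 2.2 and generic smoothness, there is a dense affine open set $B^0\subset B$ over which the following hold: ${\mathcal H}$ is regular, $f$ is smooth, the divisor of $\sigma$ has relative normal crossings, and $\mu^*\nu$ has no pole. Shrinking $B^0$, we may choose an affine open set $X^0\subset U$ over which $\mu$ is an isomorphism, with $\sigma\ne0$ on $X^0$ and $f(X^0)=B^0$.

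Fix a small plaque $\Delta\Subset B^0$ of ${\mathcal H}$ through a point outside ${\mathcal N}$. Take $\kappa_0>0$ smaller than the reciprocal of each multiplicity of the divisor of $\sigma$. Integration along the fibers of $f^{-1}(\Delta)\to\Delta$ gives
$$f_*\big(|\sigma|^{-2\kappa_0}|\nu|^2\big)\ \le\ C\,\theta_B^{\,b}\quad\mbox{on }\Delta. \eqno(3.1)$$

\medskip
{\bf Lemma 3.2} {\it For every $\kappa>0$ there are a point $y\in\Delta$ and a quasi-plurisubharmonic function $\psi\le0$ on $B$ with $\ddb\psi\ge-\kappa\theta_B$, such that $e^{-\psi}|_\Delta$ is not integrable near $y$ but is locally integrable on a punctured neighborhood of $y$.}

\medskip
{\it Proof}. By a {\it weight of degree $ct$} we mean a function $c\log\sum|g_j|^2$, where $c>0$ is rational and the $g_j\in H^0(B,H^t)$ do not all vanish on $\Delta$. It satisfies $\ddb\psi\ge-ct\,\theta_B$. Up to bounded functions, the sum and the maximum of two weights are weights. Their degrees are respectively the sum and the maximum of the two degrees. Let $S(\psi)\subset\Delta$ be the analytic set where $e^{-\psi}|_\Delta$ is not locally integrable. Fix a small rational $\kappa'>0$.

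Let $S\subset\Delta$ be a germ of a submanifold of dimension $j\ge1$ at a point $y\notin{\mathcal N}$. Its Zariski closure has dimension greater than $j$. So the restrictions to $S$ of the sections of $H^t$ form a space whose dimension grows at least like $t^{j+1}$. Fix an integer $C\ge 2j/\kappa'$. Vanishing to order $Ct$ at $y$ imposes only $O(t^j)$ conditions. Hence for large $t$ there is a section
$$g\in H^0(B,H^t),\qquad g|_S\not\equiv0,\qquad {\rm ord}_y(g|_S)\ge Ct . \eqno(3.2)$$
Then $\phi=(\kappa'/t)\log|g|^2$ is a weight of degree $\kappa'$. Taking $S=\Delta$, we obtain a weight $\psi=\phi$ such that $S(\psi)$ is a proper analytic subset containing a point $y\notin{\mathcal N}$.

Given any such pair $(\psi,y)$, we show how to lower the dimension of $S(\psi)$. Multiply $\psi$ by its log canonical threshold on $\Delta$ at $y$, which is rational and at most $1$. Take a log resolution over a small neighborhood of $y$ in $\Delta$. The log discrepancies of its finitely many divisors are non-negative, and $S(\psi)$ is the union of the images of those with log discrepancy $0$. If $y$ is isolated in $S(\psi)$, we stop.

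Otherwise let $S\ni y$ be a component of $S(\psi)$ of dimension $j\ge1$, and let $E$ be a divisor of log discrepancy $0$ with image $S$. Choose a very general point $q\in E$, with image $y'$. Then $y'\notin{\mathcal N}$, the set $S(\psi)$ coincides near $y'$ with the manifold $S$, and $E\to S$ is a submersion at $q$. Take $g$ and $\phi$ as in (3.2) for $S$ at $y'$. For a small rational $\eta>0$, put
$$\psi'=(1-\eta)\psi+\max\,(2\eta\psi,\ \phi).$$
We have $\psi'\ge(1+\eta)\psi$, and $S((1+\eta)\psi)=S$ near $y'$. We also have $\psi'\ge(1-\eta)\psi+\phi$, and $S((1-\eta)\psi)$ is empty near $y'$. So near $y'$ the set $S(\psi')$ lies in $S\cap\{g=0\}$, which has dimension less than $j$.

We claim that $y'\in S(\psi')$. Choose coordinates $(w,x,x')$ centered at $q$, where $E=\{w=0\}$ and $x=(x_1,\ldots,x_j)$ is pulled back from functions which are coordinates on $S$. The Jacobian of the resolution is $w^{a-1}$ times a unit, for some $a\ge1$. Since the log discrepancy is $0$, we have $\psi=a\log|w|^2+O(1)$. Moreover $g=O(|x|^{Ct}+|w|)$.

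Put $\lambda=\eta a/j$, and take $\eta$ so small that $\lambda Ct\le1$. In the region $|x|\le|w|^\lambda$, we get
$$\phi\ \le\ \lambda C\kappa'\log|w|^2+O(1)\ \le\ 2\eta a\log|w|^2+O(1).$$
So $\psi'\le(1+\eta)a\log|w|^2+O(1)$ there. The integral of $e^{-\psi'}$ over the image of this region is at least a positive multiple of
$$\int|w|^{2(a-1)-2(1+\eta)a+2\lambda j}\;i\,dw\wedge d\bar w\ =\ \int|w|^{-2}\;i\,dw\wedge d\bar w\ =\ \infty .$$
This proves the claim.

The degree of $\psi'$ is at most $(1+\eta)\deg\psi+\kappa'$, and the process stops after at most $b$ steps. If $\kappa'$ is small, the final degree is at most $\kappa$. Subtracting a constant makes the final weight non-positive. $\Box$

\medskip
We need the following form of the $L^2$ estimate [De, Th\'eor\`eme 5.1].

\medskip
(D) Let $\Lambda^0$ be a $d$-dimensional manifold which admits a complete K\"ahler metric. Consider a line bundle on it with a singular metric whose curvature is at least a K\"ahler form $\gamma$. Let $g$ be a $\bar\partial$-closed $(d,1)$-form with values in this bundle, which is $L^2$ with respect to $\gamma$. Then $g=\bar\partial v$ for a square integrable $(d,0)$-form $v$.

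\medskip
{\it Proof of Proposition 3.1}. The set $X^0\cap f^{-1}(\Delta)$ is connected, so it lies in a single leaf $\Lambda$ of $\G$. The manifold $\Lambda^0=\Lambda\cap X^0$ is the complement of a proper analytic subset of $\Lambda$, and it is a leaf of $\G|_{X^0}$. The affine manifold $X^0$ has a complete K\"ahler metric, and the leaves of a regular foliation on a complete manifold are complete. So (D) applies to $\Lambda^0$.

Fix $0<\rho<\min(\epsilon,1)$. Take $\kappa>0$ with $2\kappa\le\kappa_0$ and $4e\kappa\le\rho$, and let $\psi$ and $y$ be given by Lemma 3.2. On $\Lambda^0$, put
$$\Phi=\psi\circ f+2\kappa\log|\sigma|^2\ \le\ 0 .$$
Then
$$\rho\theta+\ddb\Phi\ \ge\ \gamma:=\frac\rho2\,\theta+\kappa f^*\theta_B . \eqno(3.3)$$
Choose a smooth function $0\le\chi\le1$ with compact support in $\Delta$, equal to $1$ on a ball $\Delta_0$ around $y$. We take the support so small that $y$ is its only point where $e^{-\psi}$ is not locally integrable. Regard $\chi$ as a smooth function on $\Lambda^0$, by composing with $f$ and extending by zero. The norm $|\bar\partial\chi|_\gamma$ is bounded.

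Let $d{\mathfrak m}$ be the measure on $\Lambda^0$ which equals $|\nu|^2$ on $f^{-1}(\Delta_0)$ and $e^{-\Phi}|\nu|^2$ elsewhere. Using (3.1), we have
$$|\nu|^2\le d{\mathfrak m}\le e^{-\Phi}|\nu|^2,\qquad {\mathfrak m}({\rm supp}\,\chi)<\infty . \eqno(3.4)$$

Fix $x_0\in X^0\cap f^{-1}(y)$ and $s_0\in H^0(M,L)$ with $s_0(x_0)\ne0$. Define $p_1=1$ and
$$\frac1{p_{j+1}}=1+\frac{1-\rho}{p_j}.$$
The sequence $p_j$ decreases to $\rho$. We construct by induction holomorphic sections $s_j$ of $L$ on $\Lambda$, for $j\ge1$, such that
$$s_j(x_0)\ne0,\qquad \int|s_j|^{2p_j}\,d{\mathfrak m}<\infty .$$

Suppose that $s_j$ is given, with $j\ge0$. Then
$$\int_{{\rm supp}\,\chi}|s_j|^{2\rho}\,d{\mathfrak m}<\infty . \eqno(3.5)$$
For $j=0$ this holds because $s_0$ is bounded. For $j\ge1$ it follows from $p_j\ge\rho$ and (3.4).

Multiply the metric of $L$ by $|s_j|^{-2(1-\rho)}e^{-\Phi}$. By (3.3), the new curvature is at least $\gamma$. By (3.5), the form $s_j\,\bar\partial\chi\wedge\nu$ is square integrable. So (D) gives a section $v$ of $L$ on $\Lambda^0$ with
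$$\bar\partial v=s_j\,\bar\partial\chi,\qquad \int|v|^2\,|s_j|^{-2(1-\rho)}e^{-\Phi}|\nu|^2<\infty .$$
The section $s_{j+1}=\chi s_j-v$ is holomorphic on $\Lambda^0$. By (3.4) and (3.5),
$$I:=\int|s_{j+1}|^2\,|s_j|^{-2(1-\rho)}\,d{\mathfrak m}<\infty .$$
Since $s_j$ is locally bounded on $\Lambda$, the section $s_{j+1}$ is locally square integrable on $\Lambda$. Hence it extends holomorphically to $\Lambda$.

Near $x_0$ the section $v$ is holomorphic. The function $e^{-\Phi}$ is not integrable there, because $f$ is a submersion to $\Delta$. So $v(x_0)=0$ and $s_{j+1}(x_0)\ne0$.

For $j=0$, the finiteness of $I$ gives $\int|s_1|^2d{\mathfrak m}<\infty$. For $j\ge1$, put $p=p_{j+1}$. Then $(1-\rho)p/(1-p)=p_j$, and H\"older's inequality gives
$$\int|s_{j+1}|^{2p}\,d{\mathfrak m}\ \le\ I^p\Big(\int|s_j|^{2p_j}\,d{\mathfrak m}\Big)^{1-p}<\infty .$$
This completes the induction.

For large $j$ we have $p_j<\epsilon$. On a compact subset of $U$, the form $\theta^d$ is bounded along the leaves by a multiple of $|\nu|^2$. So $s=s_j$ and $p=p_j$ have the required property, by (3.4). $\Box$

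\section{A closed current directed by the foliation}

Let $\Lambda$ be the leaf in Proposition 3.1. By (a), there are independent linear forms $l_1,\ldots,l_{d-2}$ whose common zero set $P\subset{\mathbf P}_N$ meets $\Lambda$ and misses $Z$. Regarding them as sections of $L$, put
$$u=-\log\sum|l_j|^2,\qquad \theta_0=\theta-\ddb u .$$
The function $u$ equals $+\infty$ exactly on $P$. Outside $P$, the form $\theta_0$ is pulled back from ${\mathbf P}_{d-3}$. So it is semipositive and $\theta_0^{d-2}=0$.

Fix a smooth convex function $h$ on ${\mathbf R}$ with $h=0$ on $(-\infty,0]$ and $h'=1$ on $[1,\infty)$. For $a\in{\mathbf R}$, define
$$\Theta_a=\theta_0+\ddb\,h(u-a)=(1-h')\,\theta_0+h'\,\theta+h''\,i\partial u\wedge\bar\partial u, \eqno(4.1)$$
where $h'$ and $h''$ are evaluated at $u-a$. This form equals $\theta$ on $\{u\ge a+1\}$, so it is a smooth closed semipositive form on $M$. It differs from $\theta$ by $\ddb$ of a smooth function. The form $\Theta_a^{d-2}$ is supported in $\{u\ge a\}$.

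Fix $a_0$ such that $u<a_0$ on $Z$, and put
$$K=X\cap\{u\ge a_0\},\qquad O=X\cap\{u>a_0+1\},\qquad \Xi=\theta\wedge\Theta_{a_0}^{d-2}.$$
The set $K$ is a compact subset of $U$. Take $s$ and $p$ as in Proposition 3.1. Since $\Lambda$ meets $P$, there is a positive multiple $F$ of $|s|^{2p}$ with
$$\int_\Lambda F\,\theta\wedge\Xi=1 .$$
On $\Lambda$ we have the equality of currents
$$\ddb F=Q-pF\theta,\qquad\mbox{where }\ Q=F^{-1}\,i\partial F\wedge\bar\partial F\ge0 \eqno(4.2)$$
has locally integrable coefficients. Outside the zeros of $s$, this is a direct computation. There is no contribution from the zeros, because $\ddb$ of a bounded plurisubharmonic function has no mass on a proper analytic subset.

\medskip
{\bf Proposition 4.1} {\it (1) $\displaystyle\int_\Lambda Q\wedge\Xi\le p$.

(2) For each $a>a_0+1$ there is a constant $C_a$, independent of $s$ and $p$, such that
$$\int_\Lambda F\,\theta^2\wedge\Theta_a^{d-2}\ \ge\ 1-C_a\,p .$$}

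{\it Proof}. The leaf $\Lambda$ is complete for a complete Riemannian metric on $U$, and such a metric is comparable to $\theta$ on $K$. So there are compactly supported smooth functions $0\le\chi_j\le1$ on $\Lambda$ which tend to $1$, with $|d\chi_j|_\theta\to0$ uniformly on $\Lambda\cap K$. Since $F$ is integrable on $\Lambda\cap K$,
$$\epsilon_j:=\int_\Lambda F\,i\partial\chi_j\wedge\bar\partial\chi_j\wedge\Xi\ \longrightarrow\ 0 .$$
Multiply (4.2) by $\chi_j^2\,\Xi$ and integrate by parts. Put $I_j=\int\chi_j^2\,Q\wedge\Xi$. The Cauchy-Schwarz inequality gives $I_j\le p+2\sqrt{I_j\epsilon_j}$. This proves (1).

For (2), put $g=h(u-a_0)-h(u-a)$. It is constant near $P$, so it is a smooth function on $M$. It is supported in $\{u\ge a_0\}$ and satisfies $\ddb g=\Theta_{a_0}-\Theta_a$. Put
$$S=\theta^2\wedge\sum_{j=0}^{d-3}\Theta_{a_0}^{j}\wedge\Theta_a^{d-3-j}.$$
Below, $C_a$ denotes various constants independent of $s$ and $p$.

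By convexity, $h(t)\le h'(t)$ for $t\le1$. Hence $0\le g\le C_a\,h'(u-a_0)$, and (4.1) gives $g\theta\le C_a\Theta_{a_0}$. We also have $\Theta_a\le C_a\Theta_{a_0}$ on $\{u\ge a_0\}$. Indeed, on $\{u\ge a_0+1\}$ the form $\Theta_{a_0}$ equals $\theta$. On $\{a_0\le u\le a_0+1\}$ we have $\Theta_a=\theta_0$, which is bounded by a multiple of $\theta$, and we use (4.1) again. Consequently
$$0\le gS\le C_a\,\Xi . \eqno(4.3)$$
Now (4.2), (4.3) and (1) give
$$1-\int_\Lambda F\,\theta^2\wedge\Theta_a^{d-2}=\int_\Lambda F\,\ddb g\wedge S=\int_\Lambda g\,\ddb F\wedge S\le\int_\Lambda Q\wedge gS\le C_a\,p .$$
To justify the middle equality, insert $\chi_j$. The error term containing $F\,d\chi_j\wedge dg$ tends to $0$ because $F$ is integrable on $\Lambda\cap K$. The error term containing $g\,d\chi_j\wedge dF$ is at most $C_a\sqrt{p\,\epsilon_j}$, by (4.3) and (1). $\Box$

\medskip
{\it Proof of Theorem 1.4}. Define a current on $O$ by $T_F(\varphi)=\int_\Lambda F\varphi$. It is directed by $\G$. Since $\Xi=\theta^{d-1}$ on $O$, we have $T_F(\theta^d)\le1$.

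Let $\zeta$ be a test form of degree $2d-1$ on $O$. Stokes' theorem with the cutoff functions $\chi_j$, together with Proposition 4.1 (1), gives
$$|T_F(d\zeta)|=\Big|\int_\Lambda dF\wedge\zeta\,\Big|\le C\sup|\zeta|\cdot\sqrt p .$$
Take a sequence of pairs $(s,p)$ with $p\to0$. A subsequence of the currents $T_F$ converges weakly to a closed current $T$ directed by $\G$. For $a>a_0+1$, the form $\theta^2\wedge\Theta_a^{d-2}$ has compact support in $O$. By Proposition 4.1 (2),
$$T(\theta^2\wedge\Theta_a^{d-2})\ge1\qquad\mbox{for all }a>a_0+1. \eqno(4.4)$$
Letting $a\to\infty$, we see that the support of $T$ meets $P$. $\Box$

\section{Dimension of the degeneracy loci}

Let $(M,\pi)$ be a projective Poisson manifold and put $Z=D_{2k}$. Both theorems are trivial if $Z=M$. Otherwise, let $2r$ be the smallest rank of $\pi$ which exceeds $2k$. Then $r\ge k+1$, and $\pi$ has constant rank $2r$ on $D_{2r}\setminus Z$.

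A closed subvariety is {\it Poisson} if all local Hamiltonian vector fields are tangent to it. Degeneracy loci are Poisson. So are the irreducible components, the singular loci and the intersections of Poisson subvarieties (see [Po], [GP]).

In both proofs we check hypothesis (b) in the same way. If $d<\dim X$, then $d+\dim X-n-2\ge2d-n-1$. So (b) holds whenever
$$\dim Z\le 2d-n-1. \eqno(5.1)$$
Once Theorem 1.4 applies, we use the notation $u,a_0,\Theta_a,O,T$ of Section 4.

\medskip
{\it Proof of Theorem 1.2}. Suppose that $Z\ne\emptyset$ and
$$\dim Z\le\min\,(2k-1,\ 4k+3-n).$$
Then $k\ge1$. Let $X$ be minimal among the irreducible closed Poisson subvarieties of $D_{2r}$ which are not contained in $Z$. By minimality, $U=X\setminus Z$ is smooth. Let $\G$ be the symplectic foliation of $U$, of rank $d=2r\ge2k+2$. Let $\omega$ be its leafwise symplectic form and put $\nu=\omega^r$. Then (a), (c) and (5.1) hold, so Theorem 1.4 applies.

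Put $v=\pi^r\in H^0(M,\wedge^dT_M)$. Contraction with $v$ gives a $\bar\partial$-closed $(0,d)$-form $\iota_v\theta^d$. We claim that it is $\bar\partial$-exact; this is the argument of [DPPT1, Section 3]. For a holomorphic $d$-form $\tau$ on $M$, there is a pointwise identity
$$\tau\wedge\iota_v\theta^d\wedge\theta^{n-d}=c\,\langle\tau,v\rangle\,\theta^n$$
with a constant $c$. The function $\langle\tau,v\rangle$ is constant, and it is zero because $v$ vanishes on $Z$. By the hard Lefschetz theorem, the forms $\tau\wedge\theta^{n-d}$ represent all of $H^{n-d}(M,K_M)$. Serre duality proves the claim.

Take $a>a_0+2+\log(d-2)$ and put $\varphi=\theta^2\wedge\Theta_a^{d-2}$. Since $\varphi-\theta^d$ is $\bar\partial$-exact, we can write $\iota_v\varphi=\bar\partial\zeta$ on $M$. The open set
$$W=\bigcup_{j=1}^{d-2}\{x\in M\ ;\ |l_j(x)|^2>e^{-a}\}$$
contains $\{u\le a_0+2\}$ and is contained in $\{u<a\}$. So $\zeta$ is $\bar\partial$-closed on $W$.

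Each of the $d-2$ sets in this union is the intersection of $M$ with a ball in an affine chart, hence is Stein. So $H^{d-1}(W,{\mathcal O})=0$, and $\zeta=\bar\partial\zeta'$ on $W$. Choose a smooth function $\chi$ with compact support in $W$, equal to $1$ near $\{u\le a_0+2\}$. Replacing $\zeta$ by $\zeta-\bar\partial(\chi\zeta')$, we may assume that $\zeta|_X$ has compact support in $O$.

Along the leaves, $\langle\nu,v\rangle$ is a non-zero constant. Hence $\varphi$ is, on the leaves, a constant multiple of
$$\nu\wedge\iota_v\varphi=d(\nu\wedge\zeta).$$
Extend $\nu$ to a smooth form on $U$. Since $T$ is closed and directed by $\G$, we get $T(\varphi)=0$. This contradicts (4.4). $\Box$

\medskip
For the Fano case, recall a construction from [Po] and [GP]. Let $Y\to M$ be the complement of the zero section in the total space of $K_M$. It carries a $\C^*$-invariant algebraic Poisson structure $\Pi$. In a local trivialization with fiber coordinate $y$, it has the form
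$$\Pi=\pi+{\mathbf e}\wedge\xi,\qquad {\mathbf e}=y\,\frac{\partial}{\partial y},$$
where $\xi$ is, up to sign, the modular vector field of the trivialization. If $\xi$ is tangent to the symplectic leaf of $\pi$ at a point, then $\Pi$ has the same rank as $\pi$ over that point, and ${\mathbf e}$ is not in its image. Otherwise the rank of $\Pi$ is larger by $2$, and ${\mathbf e}$ is in its image. Since $\xi$ preserves $\pi$, the preimage of $D_{2r}$ is a Poisson subvariety of $Y$.

Let $X$ be minimal among the irreducible closed subvarieties of $D_{2r}$ which are not contained in $Z$ and whose preimage in $Y$ is Poisson. By minimality, $U=X\setminus Z$ is smooth and $\Pi$ has constant rank on $Y|_U$. The next statement is the application of Bott's vanishing theorem made in [Po] and [GP, Lemma 16]. We recall its proof.

\medskip
{\bf Lemma 5.1} {\it If $M$ is Fano and $\dim Z\le2k$, then $\Pi$ has rank $2r+2$ on $Y|_U$.}

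\medskip
{\it Proof}. Otherwise the rank is $2r$, and the image of $\Pi$ is a holomorphic partial connection on $K_M|_U$ along the symplectic foliation of $U$. So the class $c_1(K_M)\in H^1(U,\Omega^1_U)$ comes from the conormal bundle of that foliation, which has rank $q=\dim X-2r$. Hence $c_1(K_M)^{q+1}=0$ in $H^{q+1}(U,\Omega_U^{q+1})$. But $\dim Z\le 2r-2$, so $2r-1$ general hyperplanes cut out of $X$ a projective manifold of dimension $q+1$ contained in $U$. This contradicts the ampleness of $-K_M$. $\Box$

\medskip
{\it Proof of Theorem 1.3}. Suppose that
$$\dim Z\le\min\,(2k,\ 4k+5-n),$$
where $Z$ may be empty. Choose the embedding so that $L=K_M^{-t}$ for some $t\ge1$, and take $X$ and $U$ as above.

By Lemma 5.1, ${\mathbf e}$ is tangent to the symplectic leaves of $Y|_U$. These leaves are therefore the preimages of the leaves of a regular algebraic foliation $\G$ on $U$, of rank $d=2r+1\ge2k+3$. Let $\Omega$ be the leafwise symplectic form on $Y|_U$. The forms
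$$\alpha=\iota_{\mathbf e}\Omega,\qquad \nu=\alpha\wedge\Omega^r$$
descend to nowhere vanishing leafwise forms on $U$. The form $\alpha$ is closed, because ${\mathbf e}$ preserves $\Omega$.

Near any point of $X$, a trivialization of $K_M$ gives $\Omega=y^{-1}dy\wedge\alpha+\omega$. Here $\omega$ is a closed holomorphic leafwise $2$-form, defined outside $Z$. So $\nu=\alpha\wedge\omega^r$, which is (c). Conditions (a) and (5.1) hold by our assumption on $\dim Z$. Thus Theorem 1.4 applies.

Let $\|\cdot\|$ be the norm on $K_M$ induced by the metric of $L$, regarded as a function on $Y$. The form $\vartheta=\partial\log\|\cdot\|^2$ is $\C^*$-invariant, with $\vartheta({\mathbf e})=1$ and $d\vartheta=(i/t)\,\theta$. Hence $\beta=\Omega-\vartheta\wedge\alpha$ descends to a smooth leafwise form on $U$, and $d\beta=-(i/t)\,\theta\wedge\alpha$. Fix $a>a_0+1$. On the leaves we obtain
$$i\alpha\wedge\bar\alpha\wedge\theta\wedge\Theta_a^{d-2}=-t\;d\big(\beta\wedge\bar\alpha\wedge\Theta_a^{d-2}\big).$$

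Extend $\alpha$ and $\beta$ to smooth forms on $U$. The form $\Theta_a^{d-2}$ has compact support in $O$ and $T$ is closed, so $T$ vanishes on the right hand side. The left hand side is non-negative on the leaves. Since $\alpha$ vanishes nowhere, it is strictly positive on the leaves over the compact set $X\cap\{u\ge a+1\}$. That set has positive mass for $T$, by (4.4) applied to $a+1$. So $T$ is positive on the left hand side, a contradiction. $\Box$

\bigskip
{\bf References}

\medskip
[AS] Angehrn, U. and Siu, Y.-T.: Effective freeness and point separation for adjoint bundles. Invent. math. {\bf 122} (1995) 291--308.

[Az] Aza, D. M.: A note on Bondal's conjecture. arXiv:2604.07217.

[Be] Beauville, A.: Holomorphic symplectic geometry: a problem list. Complex and differential geometry, 49--63, Springer Proc. Math. {\bf 8}, Springer, 2011.

[BP] Berndtsson, B. and P\u aun, M.: Bergman kernels and subadjunction. arXiv:1002.4145.

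[Bo] Bondal, A.: Non-commutative deformations and Poisson brackets on projective spaces. Preprint, Max-Planck-Institut f\"ur Mathematik, 1993.

[Br] Bruns, W.: The Eisenbud-Evans generalized principal ideal theorem and determinantal ideals. Proc. Amer. Math. Soc. {\bf 83} (1981) 19--24.

[Bs] Bost, J.-B.: Algebraic leaves of algebraic foliations over number fields. Publ. Math. IH\'ES {\bf 93} (2001) 161--221.

[De] Demailly, J.-P.: Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. Ann. scient. \'Ec. Norm. Sup. {\bf 15} (1982) 457--511.

[DPPT1] Druel, S., Pereira, J. V., Pym, B. and Touzet, F.: Numerically flat foliations and holomorphic Poisson geometry. arXiv:2411.08806.

[DPPT2] Druel, S., Pereira, J. V., Pym, B. and Touzet, F.: Bondal's conjecture in dimension five. arXiv:2606.03424.

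[FH] Fulton, W. and Hansen, J.: A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings. Ann. of Math. {\bf 110} (1979) 159--166.

[GP] Gualtieri, M. and Pym, B.: Poisson modules and degeneracy loci. Proc. Lond. Math. Soc. {\bf 107} (2013) 627--654.

[Ha] Harvey, R.: Removable singularities for positive currents. Amer. J. Math. {\bf 96} (1974) 67--78.

[KS] Kebekus, S. and Schnell, C.: Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities. J. Amer. Math. Soc. {\bf 34} (2021) 315--368.

[LPT] Loray, F., Pereira, J. V. and Touzet, F.: Singular foliations with trivial canonical class. Invent. math. {\bf 213} (2018) 1327--1380.

[Po] Polishchuk, A.: Algebraic geometry of Poisson brackets. J. Math. Sci. {\bf 84} (1997) 1413--1444.

[Ro] Rothstein, W.: Zur Theorie der analytischen Mannigfaltigkeiten im Raume von $n$ komplexen Ver\"anderlichen. Math. Ann. {\bf 129} (1955) 96--138.

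[Si] Siu, Y.-T.: Techniques of extension of analytic objects. Lecture Notes in Pure and Applied Mathematics {\bf 8}, Marcel Dekker, New York, 1974.

\end{document}
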